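\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{frontmatter}

\title{Horizontal visibility graphs of fractional Brownian motions:\\ Scaling limit, path lengths and fractal dimension for every Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizontal visibility algorithm turns a time series into a network. For fractional Brownian motion with Hurst index $H$, simulations have suggested that this network is a small world when $H$ is small and that its fractal dimension is close to $2-H$. We determine its large-scale geometry rigorously for every $H\in(0,1)$. All distances in the graph on $N$ vertices are given by an explicit functional of the series with two constants, up to a uniform error of order $N^{H-\delta}$. Rescaled by $N^{-H}$, the graph converges in the Gromov--Hausdorff--Prokhorov sense to the real tree coded by the motion, with the arc between the first and last data points stretched by a factor strictly larger than one. The mean length of the shortest paths, divided by $N^H$, converges to a positive random variable, so the graph is not a small world for any $H$. The number of boxes of size $l_B$ needed to cover the graph is of order $Nl_B^{-1/H}$ throughout the range $1\ll l_B\ll N^H$. The fractal dimension is therefore $1/H$ rather than $2-H$.
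\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{S1:Introduction}

Mapping a time series to a network makes the tools of network science available for the study of the underlying process \cite{Zou}. Two widely used maps are the visibility algorithm \cite{Lacasa} and its horizontal version \cite{Luque}. The horizontal visibility graph (HVG) of $X_1,\dots,X_N$ has vertices $1,\dots,N$, and $i<j$ are linked when
\begin{equation}
 X_k<\min(X_i,X_j)\quad\text{for all } i<k<j .
\end{equation}
An HVG is outerplanar \cite{Gutin} and is weakly dual to the merge tree of the series \cite{Stephen}. For independent data, the mean length $L$ of its shortest paths grows logarithmically with $N$ \cite{Luque}.

Xie and Zhou \cite{XZ} simulated the HVGs of fractional Brownian motions (FBMs). They reported that $L\propto\ln N$ for $H$ near $0$, that $L\propto N$ for $H$ near $1$, and that $L\sim e^{\beta H}$ at fixed $N$, with $\beta$ increasing in $N$. Box counting led them to conclude that the graphs are fractal, with dimension $d_B\approx2-H$ for large $H$. Later simulations by Yu et al.\ \cite{Yu} also gave a dimension close to $2-H$. To our knowledge, none of these statements has been proved or disproved.

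Rigorous results exist for related objects. Picard \cite{Picard} showed that the real tree coded by a continuous FBM path has dimension $1/H$. Uniform dissections and outerplanar maps converge to the Brownian tree, because graph distances along a branch obey a law of large numbers \cite{CHK,Caraceni}. B\"aumler and Hutchcroft \cite{BH} proved that distance exponents exist for self-similar random graphs on the line that are independent on disjoint intervals, a hypothesis not available for FBM with $H\neq1/2$. For FBM itself, the record set has dimension $H$ \cite{Benigni} and the persistence exponent is $1-H$ \cite{Molchan}. Sharp persistence asymptotics were recently obtained by M\"onch \cite{Monch} for $H<1/2$, together with the local limit at the maximum, and by Hashorva and Novikov \cite{HN} for all $H$.

In this work, we find the first-order asymptotics of all distances in the HVG, for every $H\in(0,1)$ and with a power-saving error. This yields the scaling limit of the graph, the law $L\asymp N^H$, and the dimension $d_B=1/H$. The plan of comparing the graph with a tree along its branches is that of Refs.~\cite{CHK,Caraceni}. The new difficulty is that a shortest path depends on how the records to the left and to the right of a vertex interlace, and these two record sequences have long memory and are dependent on each other.

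Section \ref{S1:Basic} states the main theorem and expresses distances through records. Section \ref{S1:Memory} shows that an FBM forgets its remote past when it first crosses a level. Section \ref{S1:LLN} derives a law of large numbers for interlaced records and proves the main theorem. Sections \ref{S1:Limit} and \ref{S1:Fractal} treat the scaling limit, the path lengths and the fractal dimension, and Section \ref{S1:Summary} concludes.

\section{Basic metric properties of the horizontal visibility graphs}
\label{S1:Basic}

\subsection{Asymptotic formula for the distances}

Let $(B_t)_{t\in\R}$ be an FBM with $B_0=0$ and $\E(B_t-B_s)^2=|t-s|^{2H}$, and put $X_k=B_k$ for integer $k$. Almost surely the $X_k$ are distinct. Let $G_N$ be the HVG of $X_1,\dots,X_N$ and let $d_N$ be its graph distance. For $i\le j$ write $M(i,j)=\max_{i\le k\le j}X_k$ and
\begin{equation}
 D(i,j)=2M(i,j)-X_i-X_j,\qquad
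 J_N(i,j)=M(1,j)-M(1,i)+M(i,N)-M(j,N).
\end{equation}
Note that $0\le J_N\le D$.

\begin{theorem}\label{T:main}
For every $H\in(0,1)$ there are constants $0<\kappa<\rho<\infty$, $\delta>0$ and $C<\infty$ such that, for all $N$,
\begin{equation}
 \E\max_{1\le i\le j\le N}\bigl|d_N(i,j)-\kappa D(i,j)-(\rho-\kappa)J_N(i,j)\bigr|\le CN^{H-\delta}.
\end{equation}
\end{theorem}

The constant $\kappa$ is the number of steps per unit height when a path can use records on both sides, and $\rho$ is the number when it can use only one side. Both are identified in Proposition \ref{P:LLN}. Below, $c$, $C$ and $\delta$ denote positive constants that depend only on $H$ and may change from line to line. We may assume that $N$ is large.

\subsection{Shortest paths and records}

A time $k>i$ is a \emph{right record} of $i$ if $X_k>M(i,k-1)$. Left records are defined symmetrically. Let $\Lambda_i^+$ and $\Lambda_i^-$ be the sets of heights $X_k$ of the right and left records with $|k-i|\le2N$. For an interval $I$ of heights, put $n_i^\pm(I)=\#(\Lambda_i^\pm\cap I)$. Let $\Phi_i(I)$ be the largest number of disjoint subintervals of $I$ each of which meets both $\Lambda_i^+$ and $\Lambda_i^-$. Then $\Phi_i\le n_i^\pm$, and for adjacent disjoint intervals
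\begin{equation}\label{Eq:add}
 0\le\Phi_i(I\cup I')-\Phi_i(I)-\Phi_i(I')\le1 .
\end{equation}

For $X_i\le y\le M(1,N)$, let $A_i(y)$ be the distance in $G_N$ from $i$ to the set of vertices of height at least $y$. Put $y_i=\min\{M(1,i),M(i,N)\}$.

\begin{lemma}\label{L:paths}
(a) For $i\le j$ we have $0\le d_N(i,j)-A_i(M(i,j))-A_j(M(i,j))\le2$.

(b) If $y\le y_i$, then $0\le A_i(y)-\Phi_i((X_i,y])\le1$. If $y>y_i$, then
\[
 \bigl|A_i(y)-\Phi_i((X_i,y_i])-n_i^\pm((y_i,y])\bigr|\le2,
\]
where the sign indicates the side of $i$ on which the highest vertex of $G_N$ lies.
\end{lemma}

\begin{proof}
We use repeatedly that an edge passes only over vertices lower than both of its ends.

(a) Let $m$ be the highest vertex of $[i,j]$. A path from $i$ to $j$ visits $m$ or passes over it, so it contains a vertex of height at least $X_m$. This gives the lower bound. If $i\ne m$, consider the maximal interval of vertices around $i$ on which $X<X_m$. A path from $i$ first leaves this interval through one of the vertices bordering it. One of these is $m$, and the other, if it exists, is adjacent to $m$. Hence $d_N(i,m)\le A_i(X_m)+1$, and the same holds for $j$.

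(b) Let $h_n$ be the greatest height within distance $n$ of $i$, so that $A_i(y)=\min\{n:h_n\ge y\}$. Let $I_n$ be the maximal interval of vertices around $i$ on which $X\le h_n$. The ball of radius $n$ lies in $I_n$ and contains the highest vertex of $I_n$. That vertex is adjacent to the vertices bordering $I_n$, and no other vertex outside $I_n$ is adjacent to $I_n$. Thus $h_{n+1}$ is the larger of the first left-record height and the first right-record height above $h_n$, where only records in $[1,N]$ count.

While $h_n<y_i$, both records exist, and $(h_n,h_{n+1}]$ is the shortest interval starting at $h_n$ that meets both $\Lambda_i^\pm$. This greedy selection attains the maximum defining $\Phi_i$, which proves the first claim. The first $h_n\ge y_i$ is either $y_i$ or the first record height above $y_i$. From then on, each step moves to the next record on the one remaining side. This proves the second claim.
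\end{proof}

\subsection{Oscillations and record counts}

The increments of an FBM form a stationary Gaussian sequence whose spectral density has an integrable logarithm. Hence $X_k-X_{k-1}$ is the sum of a function of the earlier increments and an innovation $\sigma\zeta_k$, where $\sigma>0$ and $\zeta_k$ is standard normal and independent of those increments. The same holds with time reversed. Since the hazard rate of a standard normal $\zeta$ at $t$ is at most $t^++1$,
\begin{equation}\label{Eq:hazard}
 \PP(\zeta>t+u\mid\zeta>t)\ge\exp\{-u(t^++u+1)\},\qquad u\ge0 .
\end{equation}

\begin{lemma}\label{L:good}
Put $a=\ln N$. There is an event $\G$ with $\PP(\G^c)\le Ce^{-ca^2}$ on which the following hold.

(i) $|B_s-B_t|\le a\max(1,|s-t|)^H$ for all $s,t\in[-2N,2N]$.

(ii) For every integer $|i|\le 2N$, any interval of length $u$ contains at most $Ca(u+a)$ heights of records of $i$ occurring in $[-2N,2N]$.

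(iii) Any $q$ consecutive vertices of $G_N$ have mutual distances at most $Ca^2q^H$.
\end{lemma}

\begin{proof}
Statement (i) follows from a union bound over pairs of integers and the Gaussian tail of the oscillation on a unit interval.

For (ii), fix $i$. The time $k>i$ is a right record exactly when $\zeta_k>t_k$, for a threshold $t_k$ determined by the earlier increments. The running maximum then rises by $\sigma(\zeta_k-t_k)$. Taking $u=1/a$ in Eq.~\eqref{Eq:hazard} gives $\E[e^{-a(\zeta-t)}\mid\zeta>t]\le e^{-c_0}$ for all $t\le a$, with an absolute constant $c_0>0$. Consequently, for $i\le j<l$,
\[
 \E\exp\Bigl\{\sum_{j<k\le l}\1\{t_k\le a,\ \zeta_k>t_k\}\bigl(c_0-a(\zeta_k-t_k)\bigr)\Bigr\}\le1 .
\]
Outside an event of probability $Ce^{-ca^2}$, all these sums are at most $a^2$ and all $\zeta_k$ with $|k|\le2N$ are at most $a$. Then every record has $t_k\le a$, so the number of records in $(j,l]$ is at most
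\[
 c_0^{-1}\bigl\{a\sigma^{-1}[M(i,l)-M(i,j)]+a^2\bigr\}.
\]
This and its mirror image give (ii).

Successive records of a vertex are adjacent in the graph. Following them leads to the highest of the $q$ vertices, so (iii) follows from (i) and (ii).
\end{proof}

\section{Loss of memory at a level crossing}
\label{S1:Memory}

\subsection{The series seen from a crossing}

Fix integers $1\le r\le R$, $R\ge2$ and $n>r+R$. Let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_n)$. For $x=(x_0,\dots,x_n)$ put
\[
 \tilde x=(x_k-x_0)_{1\le k\le n},\qquad V(x)=\tfrac12\langle\tilde x,\Sigma^{-1}\tilde x\rangle .
\]
Let $\lambda$ be the multiple of $e^{-V(x)}dx$ under which $(x_0,\tilde x)$ has the distribution $\mathrm{Lebesgue}\otimes\mathcal N(0,\Sigma)$. Define
\[
 \Omega=\{x_r>0,\ x_k<0\text{ for }r<k\le r+R\},\qquad m_R=\lambda(\Omega),\qquad \mu=\lambda|_\Omega/m_R .
\]
The index $k$ runs backward in time. The series stays below the level $0$ for $R$ steps and crosses it at index $r$. The block $z=(x_0,\dots,x_r)$ consists of the crossing and the next $r$ values, and $w=(x_k)_{k>r+R}$ is the remote past. Let $\pi$ be the law of $z$ under $\mu$, which does not depend on $n$.

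Integrating out $x_0$ gives $m_R=\E(X_R-M(0,R-1))^+$. By stationarity of the increments, $m_R$ is nonincreasing and at most $1$. Moreover,
\[
 R+Tm_R\ge\sum_{j\le T}m_j=\E M(0,T)\ge T^H/\sqrt{2\pi}.
\]
Taking $T=\lceil(6R)^{1/H}\rceil$ yields
\begin{equation}\label{Eq:mass}
 cR^{-1/H}\le m_R\le1 .
\end{equation}

\begin{proposition}\label{P:memory}
Let $\Theta(w)$ be the total variation distance between $\mu(z\in\cdot\mid w)$ and $\pi$. There is $\varepsilon=\varepsilon(H)\in(0,1/2)$ such that, for every $p\ge1$ and uniformly in $r$, $R$ and $n$,
\[
 (\E_\mu\Theta^p)^{1/p}\le C_p\,r^4R^{-\varepsilon}(\ln R)^{1/2}.
\]
\end{proposition}

The proof combines a triangular coupling with the positivity of $\Sigma$ under conjugation by power weights. Hashorva and Novikov \cite[Lemmas 2.1 and A.1]{HN} used these same two ingredients to compare orthant probabilities of FBM. Here we need a total variation bound given the entire remote past, so we give a full argument. The conjugation is in the spirit of Combes and Thomas \cite{CT}, the entropy identity is Talagrand's \cite{Talagrand}, and the passage from transport to concentration is Marton's \cite{Marton}.

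\subsection{A weighted estimate}

\begin{lemma}\label{L:weight}
There is $\varepsilon\in(0,1/2)$ with the following property. Let $v$ be a square-integrable random vector in $\R^n$, put $\alpha=\Sigma^{-1}v$, and suppose that $\E[v_k\alpha_k]\le0$ for all $k\le R$. Then, for $1\le k\le n$,
\[
 \E\alpha_k^2+\E\Bigl(\sum_j\alpha_j\Bigr)^2\le Ck^3R^{-2\varepsilon}\,\E\langle v,\alpha\rangle .
\]
\end{lemma}

\begin{proof}
Start from the harmonizable formula
\[
 \Sigma_{jk}=c\operatorname{Re}\int_0^\infty(e^{iju}-1)(e^{-iku}-1)u^{-2H-1}\,du .
\]
The Mellin transform of $e^{iu}-1$ at $s=-H+i\omega$ is $\Gamma(s)e^{i\pi s/2}$. Plancherel's theorem therefore gives the known spectral representation of the Lamperti transform,
\begin{equation}\label{Eq:spectral}
 \Sigma_{jk}=(jk)^H\int_\R(j/k)^{i\omega}S(\omega)\,d\omega,\qquad
 S(\omega)=c\,\Gamma(-H+i\omega)\Gamma(-H-i\omega)\cosh(\pi\omega).
\end{equation}
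The function $S$ is analytic for $|\operatorname{Im}\omega|<\min(H,1-H)$. By Stirling's formula, $|S(\omega)|\le C(1+|\omega|)^{-2H-1}$ in a narrower strip, and $S(\omega)\ge c(1+|\omega|)^{-2H-1}$ on the real line. Cauchy's estimate for $S'$ then lets us fix a small $\varepsilon<\min(H,1-H)$ with $\operatorname{Re}S(\omega+i\varepsilon)\ge S(\omega)/2$ for all real $\omega$.

For $\beta\in\mathbb C^n$ set $\hat\beta(\omega)=\sum_k\beta_kk^{H+i\omega}$ and $\|\beta\|^2=\int|\hat\beta|^2S\,d\omega$. For real $\beta$ this equals $\langle\beta,\Sigma\beta\rangle$; in particular $\|\alpha\|^2=\langle v,\alpha\rangle$. Take $\beta_k=k^{-\varepsilon}\alpha_k$. Shifting the contour in Eq.~\eqref{Eq:spectral} gives
\begin{equation}\label{Eq:lower}
 \sum_kk^{-2\varepsilon}v_k\alpha_k=\sum_{j,k}\beta_j\beta_k(j/k)^\varepsilon\Sigma_{jk}
 =\int|\hat\beta(\omega)|^2\operatorname{Re}S(\omega+i\varepsilon)\,d\omega\ge\tfrac12\|\beta\|^2 .
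\end{equation}

To bound the left side from above, take a smooth $\varphi\ge0$ equal to $1$ on $(0,1/2]$ and to $0$ on $[1,\infty)$. Write
\[
 k^{-2\varepsilon}=k^{-2\varepsilon}\varphi(k/R)+R^{-2\varepsilon}q(k/R),\qquad q(t)=t^{-2\varepsilon}(1-\varphi(t)).
\]
By hypothesis, the first part contributes a nonpositive expectation. Since $u\mapsto q(e^u)$ is a Schwartz function, $q(t)=\int\check q(\tau)t^{i\tau}d\tau$ with $\check q$ rapidly decreasing. Multiplying $\alpha_k$ by $k^{i\tau}$ translates $\hat\alpha$ by $\tau$, and $S(\omega-\tau)\le C(1+|\tau|)^3S(\omega)$. Hence $\|(q(k/R)\alpha_k)_k\|\le C\|\alpha\|$. By the Cauchy--Schwarz inequality, $|\sum_kq(k/R)\alpha_kv_k|\le C\|\alpha\|^2$. Together with Eq.~\eqref{Eq:lower}, this gives
\begin{equation}\label{Eq:beta}
 \E\|\beta\|^2\le CR^{-2\varepsilon}\,\E\langle v,\alpha\rangle .
\end{equation}

Finally, let $\gamma$ belong to the Sobolev space $W^{2,2}(\R)$. Fourier inversion, the Cauchy--Schwarz inequality and $1/S\le C(1+|\omega|)^4$ show that
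\[
 \Bigl|\sum_j\gamma(\ln j)\,j^{H-\varepsilon}\alpha_j\Bigr|\le C\|\gamma\|_{W^{2,2}}\|\beta\| .
\]
To obtain $\alpha_k$, take for $\gamma$ a bump of height $k^{\varepsilon-H}$ and half-width $1/(2k)$ centered at $\ln k$. Its norm is at most $Ck^{3/2}$. To obtain $\sum_j\alpha_j$, take a fixed smooth $\gamma$ equal to $e^{(\varepsilon-H)u}$ for $u\ge0$ and to $0$ for $u\le-1$. Equation \eqref{Eq:beta} completes the proof.
\end{proof}

\subsection{Triangular coupling}

Let $\mu^z$ be the conditional law of $(x_k)_{k>r}$ given $z$. Its density is proportional to $e^{-V}$ on a product of half-lines and lines.

\begin{lemma}\label{L:coupling}
For every $z$, every $0\le k\le r$ and every event $\mathcal A$ determined by $w$ with $\mu^z(\mathcal A)>0$,
\[
 \bigl|\E_{\mu^z}[\partial_kV\mid\mathcal A]-\E_{\mu^z}[\partial_kV]\bigr|\le Cr^{3/2}R^{-\varepsilon}\bigl(-\ln\mu^z(\mathcal A)\bigr)^{1/2}.
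\]
\end{lemma}

\begin{proof}
Let $\nu=F(w)\mu^z$ be a probability measure, where $F$ is continuous and lies between two positive constants. Write $\mathrm{Ent}=\E_\nu\ln F$. It suffices to prove
\begin{equation}\label{Eq:transport}
 |\E_\nu\partial_kV-\E_{\mu^z}\partial_kV|\le Cr^{3/2}R^{-\varepsilon}\,\mathrm{Ent}^{1/2},
\end{equation}
because $\1_{\mathcal A}/\mu^z(\mathcal A)$ is an $L^1$ limit of a uniformly bounded sequence of such functions.

Let $T$ be the increasing triangular (Knothe--Rosenblatt) map from $\mu^z$ to $\nu$, extended by the identity on $z$. All successive conditional densities are continuous and positive. So, for $j>r$, the component $T_j$ is a $C^1$ increasing bijection of the $j$th half-line or line as a function of $x_j$. Let $x\sim\mu^z$, and put $v=T(x)-x$ and $\theta_j=\partial_jT_j(x)>0$. Since $v_0=0$, we regard $v$ as a vector in $\R^n$ and set $\alpha=\Sigma^{-1}v$. Then
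\begin{equation}\label{Eq:gradient}
 \partial_jV(Tx)-\partial_jV(x)=\alpha_j\quad(j\ge1),\qquad \partial_0V(Tx)-\partial_0V(x)=-\sum_j\alpha_j .
\end{equation}

Integration by parts in $x_j$ gives
\begin{equation}\label{Eq:ibp}
 \E[v_j\,\partial_jV(x)]=\E[\theta_j-1],\qquad j>r .
\end{equation}
To justify this, note that $v_j$ tends to $0$ at a finite endpoint. At an infinite endpoint, $v_je^{-V}$ tends to $0$ along a sequence, because it is integrable on almost every line. The left side is finite since $v$ is square integrable, and monotone convergence applies on the right since $\theta_j>0$.

The change of variables formula reads $\ln F(Tx)=V(Tx)-V(x)-\sum_{j>r}\ln\theta_j$. Expanding the quadratic function $V$ and using Eq.~\eqref{Eq:ibp}, we obtain
\[
 \mathrm{Ent}=\tfrac12\E\langle v,\alpha\rangle+\sum_{j>r}\E[\theta_j-1-\ln\theta_j]\ge\tfrac12\E\langle v,\alpha\rangle .
\]

For $r<j\le r+R$, the function $F$ does not depend on $x_j$. The same integration by parts, now for $\nu$ and $T^{-1}$, gives $\E[-v_j\,\partial_jV(Tx)]=\E[\theta_j^{-1}-1]$. Adding Eq.~\eqref{Eq:ibp} yields
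\[
 -\E[v_j\alpha_j]=\E[\theta_j+\theta_j^{-1}-2]\ge0 .
\]
For $j\le r$ we have $v_j=0$. Thus Lemma \ref{L:weight} applies, and Eq.~\eqref{Eq:transport} follows from Eq.~\eqref{Eq:gradient}.
\end{proof}

\subsection{Proof of Proposition \ref{P:memory}}

Put $s(z,w)=\E_\mu[\nabla_zV\mid z,w]$ and $\bar s(z)=\E_\mu[\nabla_zV\mid z]$. For fixed $z$, apply Lemma \ref{L:coupling} to the events $\{\pm(s_k-\bar s_k)>t\}$. Each has $\mu^z$-probability at most $\exp(-ct^2r^{-3}R^{2\varepsilon})$. Integrating over $z$ and summing over the $r+1$ components gives
\begin{equation}\label{Eq:score}
 (\E_\mu|s-\bar s|^p)^{1/p}\le C_p\,r^{5/2}R^{-\varepsilon}.
\end{equation}

Next let $Z=\max_{1\le k\le r+1}|\tilde x_k|$. On $\Omega$ we have $0<x_r<x_r-x_{r+1}\le2Z$, so $|x_k|\le4Z$ for $k\le r$. Given $\tilde x$, the admissible values of $x_0$ have measure at most $2Z$. Hence $\mu(Z>t)\le m_R^{-1}\E[2Z;Z>t]$, where the expectation is under $\mathcal N(0,\Sigma)$. By Eq.~\eqref{Eq:mass} this is at most $CR^{1/H}r^2e^{-ct^2/r^2}$. It follows that
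\begin{equation}\label{Eq:moment}
 \int|z|^2\,d\pi\le Cr^3\ln R .
\end{equation}

The measure $\pi$ is log-concave by Pr\'ekopa's theorem. We use the Cheeger inequality of Kannan, Lov\'asz and Simonovits \cite{KLS} and Bobkov \cite{Bobkov}: for every log-concave probability measure $\pi$ and every smooth integrable $f$,
\[
 \int\Bigl|f-\int f\,d\pi\Bigr|\,d\pi\le C\Bigl(\int|z|^2d\pi\Bigr)^{1/2}\int|\nabla f|\,d\pi ,
\]
with an absolute constant. Take for $f$ the density of $\mu(z\in\cdot\mid w)$ with respect to $\pi$. Differentiation under the integral sign gives $\nabla f=-(s-\bar s)f$. Therefore
\[
 \Theta(w)\le C(r^3\ln R)^{1/2}\,\E_\mu\bigl[|s-\bar s|\bigm|w\bigr].
\]
Jensen's inequality and Eq.~\eqref{Eq:score} finish the proof. \qed

\section{Law of large numbers for the records}
\label{S1:LLN}

In this section records are taken from $i=0$, and the subscript is dropped. Put $Y^\pm=\max_{0\le k\le N}X_{\pm k}$ and $Y=\min(Y^+,Y^-)$. We have $\E Y^\pm\le CN^H$ and
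\begin{equation}\label{Eq:Y}
 \PP(Y\ge N^H)\ge\PP(B_1\ge1,\ B_{-1}\ge1)>0 .
\end{equation}

\begin{proposition}\label{P:LLN}
There are constants $0<\kappa<\rho<\infty$ such that
\[
 \E\sup_{0\le u\le Y}|\Phi((0,u])-\kappa u|\le CN^{H-\delta},\qquad
 \E\sup_{0\le u\le Y^\pm}|n^\pm((0,u])-\rho u|\le CN^{H-\delta}.
\]
\end{proposition}

We prove the estimate for $\Phi$. The proof for $n^+$ is the same, with $Y^+$ in place of $Y$ and every reference to the left side deleted. The estimate for $n^-$ follows by time reversal.

\subsection{Decoupling of the levels}

Set
\[
 R=\lfloor N^{1/2}\rfloor,\quad r=\lfloor N^{\varepsilon/32}\rfloor,\quad K=r^{H/2},\quad U=aN^H,\quad \Delta=3aR^H .
\]
Proposition \ref{P:memory} with a large $p$ and Markov's inequality give
\begin{equation}\label{Eq:Theta}
 \mu(\Theta>N^{-\varepsilon/4})\le N^{-3}.
\end{equation}
For $y>0$ define the crossing times, the blocks after them, and the remote pasts by
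\[
 \tau_y^\pm=\min\{k>0:X_{\pm k}>y\},\qquad
 z^\pm(y)=\bigl(X_{\pm(\tau_y^\pm+r-k)}-y\bigr)_{0\le k\le r},\qquad
 W_y^\pm=\bigl(y,\ \tau_y^\pm,\ (X_{\pm k})_{-2N\le k<\tau_y^\pm-R}\bigr).
\]
Note that $W_y^+$ contains the whole left side of the series, and $W_y^-$ the whole right side.

\begin{lemma}\label{L:decouple}
Let $\psi(z,W)$ be measurable, with $|\psi|\le1$ and $\int\psi(z,W)\,\pi(dz)=0$ for every $W$. Then, for either sign,
\[
 \Bigl|\int_0^U\E\bigl[\psi(z^\pm(y),W_y^\pm);\ R<\tau_y^\pm\le N\bigr]\,dy\Bigr|\le CUN^{-\varepsilon/4}.
\]
\end{lemma}

\begin{proof}
Consider the plus sign and fix $b\in(R,N]$. Put $x_k=X_{b+r-k}-y$ for $0\le k\le b+r+2N$. Under $\PP\otimes dy$ with $y\in\R$, the vector $x$ has distribution $\lambda$. Since $b>R$, its part $w$ determines $y=-x_{b+r}$ and all $X_k$ with $-2N\le k<b-R$. Up to a null set, the event $\{0<y\le U,\ \tau_y^+=b\}$ is therefore $\Omega\cap\mathcal A_b$, where $\mathcal A_b$ is determined by $w$. On this event $z^+(y)=z$, and $W_y^+$ is a function of $w$.

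By Eqs.~\eqref{Eq:mass} and \eqref{Eq:Theta}, the contribution of $b$ is at most
\[
 2m_R\E_\mu[\Theta;\mathcal A_b]\le2N^{-\varepsilon/4}m_R\,\mu(\mathcal A_b)+2N^{-3}.
\]
Sum over $b$ and use $\sum_bm_R\,\mu(\mathcal A_b)\le\int_0^U\sum_b\PP(\tau_y^+=b)\,dy\le U$.
\end{proof}

For a block $z$, consider the values taken by the running maximum of $x_r,x_{r-1},\dots,x_0$. Given two blocks $z$ and $z'$, compute $\Phi((0,K])$ with these two sets of values in place of $\Lambda^\pm$. Divide by $K$, truncate at $a^2$, and call the result $f(z,z')$. Define
\[
 f_1(z')=\int f(z,z')\,\pi(dz),\qquad \kappa_N=\int f_1\,d\pi,\qquad
 \xi(y)=\chi(y)\bigl[f(z^+(y),z^-(y))-\kappa_N\bigr],
\]
where $\chi(y)$ is the indicator that both $\tau_y^\pm$ lie in $(R,N]$. Thus $|\xi|\le a^2$. We claim that
\begin{equation}\label{Eq:xi}
 \E\sup_{u\le U}\Bigl|\int_0^u\xi(y)\,dy\Bigr|\le CN^{H-\delta}.
\end{equation}

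Let $0<y'<y-\Delta$ and put $\xi^\pm=\xi(y')\1\{\tau_{y'}^\pm+r<\tau_y^\pm-R\}$. For fixed $y'$, this is a function of $W_y^\pm$. On $\G\cap\{\chi(y)=1\}$ both indicators equal $1$. Indeed, the series overshoots $y'$ by at most $a$, and it rises by at most $a(2R)^H$ in the next $R+r$ steps. Consequently,
\[
 \E[\xi(y')\xi(y)]=\E\bigl[\xi^+\chi(y)\{f(z^+(y),z^-(y))-f_1(z^-(y))\}\bigr]
 +\E\bigl[\xi^-\chi(y)\{f_1(z^-(y))-\kappa_N\}\bigr]+O\bigl(a^4\PP(\G^c)\bigr).
\]
Integrate over $y\in(y'+\Delta,u)$. After division by $a^4$, Lemma \ref{L:decouple} applies to the first term with the plus sign and to the second with the minus sign. Hence, for each $u\le U$,
\[
 \E\Bigl(\int_0^u\xi(y)\,dy\Bigr)^2\le Ca^4\bigl(U^2N^{-\varepsilon/4}+U\Delta+U^2\PP(\G^c)\bigr)\le CN^{2H-\delta}.
\]
Apply this at $\lceil N^{\delta/4}\rceil$ equally spaced values of $u$, and use $|\xi|\le a^2$ between them. This proves Eq.~\eqref{Eq:xi} with a smaller $\delta$.

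\subsection{Slow levels}

Call a level $0<y<Y^+$ \emph{slow on the right} if $M(\tau_y^+,\tau_y^++r)\le y+K$, and define slowness on the left symmetrically. We show that
\begin{equation}\label{Eq:slow}
 \E[\text{Lebesgue measure of the slow levels};\ \G]\le CN^{H-\delta}.
\end{equation}

If $y$ is slow on the right and $\tau_y^+\in(jr,jr+r]$, then $y<M(0,jr+r)\le y+K$. The measure of these levels is therefore at most $K$ times the number of intervals $(jr,jr+r]$, $0\le j\le N/r$, that contain a right record. On $\G$, such a record forces $\sup_{0\le t\le jr}B_t-B_{jr}\le2ar^H$. By time reversal and scaling, this inequality has probability $\PP(\sup_{[0,T]}B\le1)$ with $T=j(2a)^{-1/H}$.

Molchan \cite{Molchan} proved that $\PP(\sup_{[0,T]}B\le1)=T^{H-1+o(1)}$ as $T\to\infty$. The probability is thus at most $C_\eta T^{H-1+\eta}$ for all $T>0$ and any $0<\eta<1-H$. Summing over $j$ bounds the left side of Eq.~\eqref{Eq:slow} by $C_\eta Ka^{1/H}(N/r)^{H+\eta}$. Since $K=r^{H/2}$ and $r$ is a fixed power of $N$, a small $\eta$ gives the claim.

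\subsection{Existence of the constants}

Work on $\G$. Then $Y\le U$, and Lemma \ref{L:good}(ii) gives $\Phi((y,y+K])\le a^2K$ for every $y$. If $y\in(\Delta,Y)$ is slow on neither side, then $\chi(y)=1$ and the blocks $z^\pm(y)$ contain all records with heights in $(y,y+K]$. For these levels,
\[
 K^{-1}\Phi((y,y+K])=\kappa_N+\xi(y).
\]
Apply Eq.~\eqref{Eq:add} to a partition into intervals of length $K$ and average over the offset of the partition. For $u\le U$ this gives
\[
 \Bigl|\Phi((0,u])-\frac1K\int_0^u\Phi((y,y+K])\,dy\Bigr|\le C(U/K+a^2K).
\]
The levels that are slow or below $\Delta$ contribute at most $Ca^2$ times their measure. The event $\G^c$ is negligible by the Cauchy--Schwarz inequality, as $\Phi\le2N$ and $\kappa_N\le a^2$. Equations \eqref{Eq:xi} and \eqref{Eq:slow} now give
\begin{equation}\label{Eq:kappaN}
 \E\sup_{u\le Y}|\Phi((0,u])-\kappa_Nu|\le CN^{H-\delta}.
\end{equation}

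Let $N\le N'\le2N$. Use Eq.~\eqref{Eq:kappaN} for both $N$ and $N'$, at $u=N^H$ and on the event in Eq.~\eqref{Eq:Y}. This gives $|\kappa_N-\kappa_{N'}|\le CN^{-\delta}$. Summing over dyadic scales shows that $\kappa_N$ has a finite limit $\kappa$, with $|\kappa_N-\kappa|\le CN^{-\delta}$. This proves the estimates of Proposition \ref{P:LLN}. Since $\Phi\le n^+$, we also have $\kappa\le\rho$.

\subsection{Strict inequalities between the constants}

On $\G$, successive record heights differ by at most $a$. Hence $\Phi((0,N^H])\ge N^H/(2a)-1$ on $\G\cap\{Y\ge N^H\}$. It follows that $\kappa\ge1/(2\ln N)-CN^{-\delta}$, and a large $N$ shows that $\kappa>0$.

To prove $\kappa<\rho$, call a point of $\Lambda^+$ \emph{isolated} if its two neighbors in $\Lambda^+\cup\Lambda^-$ both belong to $\Lambda^+$. Every interval counted by $\Phi$ contains a point of $\Lambda^+$ that is not isolated. The number of isolated points in $(0,Y]$ is therefore at most $n^+((0,Y])-\Phi((0,Y])$.

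Put $\ell=3/\rho$ and $e(y)=(n^+((y,y+\ell])-2)^+$. If $y<Y$ and $X_{-\tau_y^-}>y+\ell$, then $(y,y+\ell]$ misses $\Lambda^-$ and contains at least $e(y)$ isolated points. Each point lies in $(y,y+\ell]$ for a set of $y$ of measure $\ell$. Using the estimates already proved, and Lemma \ref{L:good}(ii) for the points in $(Y,Y+\ell]$, we get
\begin{equation}\label{Eq:strict}
 \E\int_0^Ye(y)\1\{X_{-\tau_y^-}>y+\ell\}\,dy\le\ell(\rho-\kappa)\E Y+CN^{H-\delta}.
\end{equation}

Now reveal the series in reversed time. Let $\mathcal F_b$ be generated by the increments to the right of time $-b+1$. For $b\ge1$ it determines $e(y)$ and $Y^+$. Equation \eqref{Eq:hazard} for thresholds $t\le5\sqrt{\ln N}$, and the Gaussian tail bound for larger thresholds, give
\[
 \PP(\tau_y^-=b,\ X_{-b}>y+\ell\mid\mathcal F_b)\ge p_N\,\PP(\tau_y^-=b\mid\mathcal F_b)-N^{-10},\qquad p_N=e^{-C\sqrt{\ln N}} .
\]
Multiply by $e(y)\1\{y<Y^+\}$, sum over $b\le N$, and integrate over $y$. Since $\int_0^Ye(y)\,dy\ge\ell\,n^+((\ell,Y])-2Y$, the left side of Eq.~\eqref{Eq:strict} is at least
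\[
 p_N\,\E\int_0^Ye(y)\,dy-1\ge p_N\bigl[(\rho\ell-2)\E Y-CN^{H-\delta}\bigr]-1 .
\]
Here $\rho\ell-2=1$ and $\E Y\ge cN^H$. Hence $\ell(\rho-\kappa)\ge p_N-CN^{-\delta}$, which is positive for large $N$. This completes the proof of Proposition \ref{P:LLN}. \qed

\subsection{Proof of Theorem \ref{T:main}}

Fix a vertex $i$. Lemma \ref{L:paths}(b) and Proposition \ref{P:LLN}, applied to $X_{i+\cdot}-X_i$, give
\begin{equation}\label{Eq:A}
 \E\sup_{X_i\le y\le M(1,N)}\bigl|A_i(y)-\kappa(y-X_i)-(\rho-\kappa)(y-y_i)^+\bigr|\le CN^{H-\delta}.
\end{equation}
For $i\le j$ and $y=M(i,j)$ we have
\[
 (y-y_i)^+=M(1,j)-M(1,i),\qquad (y-y_j)^+=M(i,N)-M(j,N),
\]
and these two terms sum to $J_N(i,j)$.

Mark every $q$th vertex, where $q=\lceil N^{1-\delta/2}\rceil$. Sum Eq.~\eqref{Eq:A} over the marked vertices and use Lemma \ref{L:paths}(a). The expected maximal error over marked pairs is then at most $CN^{H-\delta/2}$. On $\G$, moving $i$ and $j$ to nearby marked vertices changes $d_N$, $D$ and $J_N$ by at most $Ca^2q^H$, by Lemma \ref{L:good}. The event $\G^c$ is again negligible. This proves the theorem with a smaller $\delta$. \qed

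\section{Scaling limit and mean length of the shortest paths}
\label{S1:Limit}

For $0\le s\le t\le1$ define
\begin{equation}\label{Eq:d}
 d(s,t)=\kappa\Bigl(2\max_{[s,t]}B-B_s-B_t\Bigr)+(\rho-\kappa)\bigl(g(t)-g(s)\bigr),\qquad g(t)=\max_{[0,t]}B-\max_{[t,1]}B ,
\end{equation}
and extend $d$ symmetrically. Let $\mathcal T_H$ be the quotient of $[0,1]$ by $\{d=0\}$, with the metric $d$ and the image of Lebesgue measure.

The first bracket in Eq.~\eqref{Eq:d} is the metric of the real tree coded by $-B$. In that tree, $g(t)$ is, up to an additive constant, the position of the projection of $t$ on the arc from $0$ to $1$. Thus $\mathcal T_H$ is a real tree in which lengths on this arc are multiplied by $\rho$ and all other lengths by $\kappa$.

Write $L(N)=\binom N2^{-1}\sum_{i<j}d_N(i,j)$ and $b_H=\E\max_{[0,1]}B$.

\begin{corollary}\label{C:limit}
With the metric $N^{-H}d_N$ and the uniform probability measure, $G_N$ converges in law to $\mathcal T_H$ in the Gromov--Hausdorff--Prokhorov topology. Jointly with this,
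\[
 N^{-H}\operatorname{diam}G_N\to\max_{s,t}d(s,t),\qquad N^{-H}L(N)\to\int_0^1\!\!\int_0^1d(s,t)\,ds\,dt ,
\]
and both limits are almost surely positive. Moreover,
\begin{equation}\label{Eq:L}
 \E L(N)=\frac{4b_H\,[(1-H)\kappa+H\rho]}{(H+1)(H+2)}\,N^H+O(N^{H-\delta}).
\end{equation}
\end{corollary}

\begin{proof}
By self-similarity, we may realize $G_N$ from the series $N^HB_{k/N}$. Theorem \ref{T:main} and the modulus of continuity of $B$ give
\[
 \E\sup_{0<s,t\le1}\bigl|N^{-H}d_N(\lceil Ns\rceil,\lceil Nt\rceil)-d(s,t)\bigr|\le CN^{-\delta}.
\]
The correspondence between $t$ and $\lceil Nt\rceil$ thus has vanishing distortion, and it carries a coupling of the two measures. This proves the three convergences. Positivity follows from $d(s,t)\ge\kappa|B_s-B_t|$.

For $s\le t$, stationarity of the increments and scaling give
\[
 \E d(s,t)=2\kappa b_H(t-s)^H+(\rho-\kappa)b_H\bigl[t^H-s^H+(1-s)^H-(1-t)^H\bigr].
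\]
The integrals of $|t-s|^H$ and $|t^H-s^H|$ over the unit square are $2/[(H+1)(H+2)]$ and $2H/[(H+1)(H+2)]$. Equation \eqref{Eq:L} follows.
\end{proof}

In particular, $\ln\E L(N)=H\ln N+O(1)$ for each fixed $H$. This matches the empirical law $L\sim e^{\beta H}$ of Ref.~\cite{XZ}, with $\beta\approx\ln N$. The logarithmic growth reported there for $H=0.1$ cannot persist as $N\to\infty$.

\section{Fractal scaling}
\label{S1:Fractal}

A box of size $l_B$ is a set of vertices whose mutual distances in $G_N$ are at most $l_B$. Let $N_B(l_B)$ be the least number of such boxes covering all vertices. The fractal dimension is the exponent in $N_B\sim l_B^{-d_B}$ \cite{Song}.

\begin{theorem}\label{T:box}
There are constants $0<c<C<\infty$, depending only on $H$, such that whenever $l_B\to\infty$ and $l_B/N^H\to0$,
\[
 \PP\bigl(cNl_B^{-1/H}\le N_B(l_B)\le CNl_B^{-1/H}\bigr)\to1 .
\]
Hence $d_B=1/H$.
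\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $q=\lceil l_B^{1/H}\rceil$, so that $l_B\le q^H\le2l_B$. Let $Q_j$ be the number of boxes needed for the HVG of the stretch $(jq,jq+q]$. This graph is a subgraph of $G_N$, so its boxes are boxes of $G_N$. Let $Z_j$ be the H\"older seminorm of order $H/2$ of $t\mapsto q^{-H}B_{q(j+t)}$ on $[0,1]$. The sequence $(Z_j)$ is stationary and ergodic, has all moments, and has a law that does not depend on $q$.

By Theorem \ref{T:main}, except with probability $Cq^{-\delta}$, the distance between any $i\le i'$ in the stretch is at most
\[
 \rho D(i,i')+l_B/2\le4\rho\,l_BZ_j\,\bigl((i'-i)/q\bigr)^{H/2}+l_B/2 .
\]
Cutting the stretch into equal parts then gives $Q_j\le1+(8\rho Z_j)^{2/H}$. In the exceptional case, Lemma \ref{L:good}(iii) gives $Q_j\le C(\ln q)^{2/H}$ outside an event of probability $Ce^{-c(\ln q)^2}$, and $Q_j\le q$ always. Therefore $Q_j\le1+(8\rho Z_j)^{2/H}+e_j$, where $e_j\ge0$ and $\E e_j\to0$ uniformly in $j$.

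Cover $G_N$ by $\lfloor N/q\rfloor$ such stretches and one more consisting of its last $q$ vertices. Since $N/q\to\infty$, the ergodic theorem and Markov's inequality give $N_B\le CN/q$ with probability tending to $1$.

\emph{Lower bound.} Now let $q=\lceil(3l_B/\kappa)^{1/H}\rceil$, and consider the vertices $i=2jq$ with $1\le j\le N/(2q)-1$. Call $i$ \emph{deep} if $\min(X_{i-q},X_{i+q})\ge X_i+q^H$. The indicators of these events form a stationary ergodic sequence with positive mean, whose law does not depend on $q$.

Apply Proposition \ref{P:LLN} with $q$ in place of $N$. Since $\kappa q^H\ge3l_B$, the probability that $i$ is deep and $\Phi_i((X_i,X_i+q^H])\le l_B$ is $O(q^{-\delta})$. With probability tending to $1$, there are thus at least $cN/q$ deep vertices with $\Phi_i((X_i,X_i+q^H])>l_B$. Between such a vertex $i$ and any other one, the series reaches the height $X_i+q^H$. By Lemma \ref{L:paths}, their distance is at least $A_i(X_i+q^H)>l_B$. No box contains two of them, so $N_B\ge cN/q$.
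\end{proof}

Since $1/H-(2-H)=(1-H)^2/H$, the relation $d_B\approx2-H$ of Refs.~\cite{XZ,Yu} underestimates the dimension for every $H\in(0,1)$. It is the tangent line to $1/H$ at $H=1$, which is consistent with its good fit for large $H$. For small $H$ the scaling range $1\ll l_B\ll N^H$ is absent at the simulated sizes: with $N=3000$ and $H=0.1$, one has $N^H\approx2.2$.

\section{Summary}
\label{S1:Summary}

We have determined the large-scale metric structure of the HVGs of fractional Brownian motions for every Hurst index. Uniformly over all pairs of vertices, the graph distance is $\kappa D+(\rho-\kappa)J_N$ up to an error of order $N^{H-\delta}$. The rescaled graph converges to a fractional Brownian tree with one stretched arc. Its diameter and its mean path length are of order $N^H$, and its box dimension is $1/H$. These results confirm the fractality observed in Ref.~\cite{XZ}, correct the value of the dimension, and rule out a small-world regime at any fixed $H$.

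The constants $\kappa$ and $\rho$ are characterized by Proposition \ref{P:LLN}, but we have no closed form for them, and the exponent $\delta$ has not been optimized. The assortativity observed in Ref.~\cite{XZ} is a local property and is not addressed here.

\end{document}
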